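# Markovian Persuasion with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender observes a Markov chain in continuous time and wishes to steer a myopic receiver who has finitely many actions. The known two-state solutions combine letting the receiver's belief slide with splitting it. We prove that a strategy of this kind is optimal for any finite number of states. The strategy is Markovian, sends a message only when the action is to change, and sends messages at a bounded average rate. The result holds for every chain when the problem is monotone. When all transition rates are positive, it holds for every finite decision problem without ties. The key fact is that under any optimal strategy the sender's flow payoff is a submartingale up to a linear term.

## 1 Introduction

What does optimal communication look like when the state of the world keeps changing and can take many values? We study this question for a sender (she) who observes a finite Markov chain and commits to a disclosure policy, and a receiver (he) who at each instant chooses the action that is best given his belief.

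Ashkenazi-Golan, Hernández, Neeman, and Solan (2022), henceforth AHNS, answer the question for two states, when the sender's payoff is an increasing step function of the belief with a concave envelope. Their optimal strategy has two ingredients. Either the belief slides under the Markov transition, or it is split in two. Repeated splitting holds the belief at a threshold until a message makes it jump. AHNS end their paper by observing that their analysis does not carry over to three states.

With more states it is not clear that these ingredients suffice. The belief can travel along the frontier between two actions, and the sender might gain from moving it back and forth across that frontier ever faster. Such chattering is familiar in optimal control (Fuller, 1960). It also occurs in a related game with incomplete information (Cardaliaguet and Rainer, 2009). The sender might also need a stream of noisy signals, which would make the belief diffuse.

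We show that neither is needed. Under *every* optimal strategy the receiver changes his action finitely often, at a bounded average rate. Moreover, there is a Markovian optimal strategy whose only messages announce these changes. Between messages the belief follows a deterministic path. While it is in the interior of an action's region, it slides, apart from finitely many instants at which it may be split. Repeated splitting occurs only on the boundary of a region. Finally, $n$ messages suffice to obtain the value up to an error that is exponentially small in $n$.

As an illustration, take a fund manager who observes a borrower's credit quality, which migrates among several grades. An investor picks one of finitely many exposure levels according to the expected grade, and the manager prefers high exposure. Whatever the migration rates, the manager can do no better than to publish a recommended exposure and revise it from time to time.

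The force behind these results is the sender's option to wait. By repeated splitting she can keep the belief where it is for a short random time, at the end of which it lands almost exactly where silence would have taken it. To first order, waiting gives away no information. An optimal strategy therefore cannot let the expected flow payoff fall quickly, since waiting would be better. A bounded process that cannot fall quickly in expectation cannot oscillate quickly either.

### Related Literature

The model is a dynamic version of Kamenica and Gentzkow (2011), and the splitting of beliefs goes back to Aumann and Maschler (1995). Ely (2017) and Renault, Solan, and Vieille (2017) introduced persuasion about a Markov state. The latter consider two actions in discrete time. They show that two messages per period suffice, and that the greedy strategy is optimal with two states, and for renewal chains from a range of priors. They also show that it can fail with three states. For general chains, Shaiderman (2025) studies how the value depends on the discount factor.

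The continuous-time control problem comes from the study of Markov games with one-sided information by Cardaliaguet, Rainer, Rosenberg, and Vieille (2016). For continuous payoffs they characterize the value by a Hamilton–Jacobi equation. They also give a verification theorem, which *assumes* a smooth value and a candidate belief process with no continuous martingale part. Ashkenazi-Golan, Rainer, and Solan (2020) solve the two-state case of that problem. We know of no earlier theorem that gives the form of an optimal belief process, or bounds the frequency of communication, for general chains with three or more states.

We borrow three tools: repeated splitting from AHNS, the pooling of messages that lead to the same action from Renault, Solan, and Vieille (2017), and lexicographic selection of a Markov process from Krylov (1973).

Section 2 contains the model and the results, and Section 3 the argument. Section 4 discusses the assumptions, and Section 5 concludes. The longer proofs are in the Appendix.

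## 2 Model and Main Result

There are $k$ states and a finite set $A$ of actions. Beliefs are row vectors in the simplex $\mathcal B\subset\mathbb R^k_+$. We write $|x|=\sum_i|x_i|$, and $\|x\|$ for the Euclidean norm.

**Markov Transitions.** The state has generator $R\neq0$. We set $P_t=e^{tR}$ and $\lambda=\max_i|R_{ii}|$.

**Stage Payoffs.** Action $a$ gives the receiver the payoff vector $g_a\in\mathbb R^k$ and the sender the payoff vector $\ell_a\in[0,1]^k$. The *region* of $a$ is the closed convex cone
$$C_a=\{x\in\mathbb R^k_+ : x\cdot g_a\ge x\cdot g_b\ \text{ for all } b\in A\}.$$
Its interior in $\mathbb R^k$ contains every full-support belief at which $a$ is the only best reply. The receiver breaks ties in the sender's favor. Her flow payoff is thus the upper semicontinuous function
$$u(p)=\max\{p\cdot\ell_a : p\in C_a\}.$$

**Assumption 1 (no ties).** *If $a\ne b$ and $p\in\mathcal B\cap C_a\cap C_b$, then $p\cdot\ell_a\neq p\cdot\ell_b$.*

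This holds whenever the sender ranks the actions strictly, and in the same way in all states. It makes the receiver's action $a(p)$ unique. It also says that the compact sets
$$G_a=\{(p,\,p\cdot\ell_a):p\in\mathcal B\cap C_a\}$$
are disjoint. Fix $\gamma>0$ such that any two of them are at Euclidean distance at least $\gamma$. If the sender's payoff depends only on the action and her ranking is strict, the smallest gap between two of her payoffs will do.

**Assumption 2.** *At least one of the following holds.*

- **(M)** *The problem is monotone: $A=\{0,\dots,m\}$, $\ell_0<\dots<\ell_m$ in every state, and there are vectors $d_1,\dots,d_m$ with no zero coordinate such that $a(p)\ge a$ if and only if $p\cdot d_a\ge0$.*
- **(T)** *The transitions are transitive: for distinct states $i,j,l$, if $R_{ij}>0$ and $R_{jl}>0$, then $R_{il}>0$.*

Condition (M) places no restriction on the chain, and it contains the model of AHNS. Its requirement on the receiver is met if in each state his payoff is concave in $a$ with a unique maximizer. It is also met if he compares a posterior mean with cutoffs, none of which equals the value of a state.

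Condition (T) places no restriction on payoffs. It holds for all two-state chains, all renewal chains, and all chains with positive rates.

**Game Objective.** As in Cardaliaguet et al. (2016) and AHNS, a strategy is identified with the beliefs it induces. A *strategy* with prior $p$ is a càdlàg $\mathcal B$-valued process $(p_t)_{t\ge0}$, adapted to a filtration that satisfies the usual conditions, such that
$$\mathbb E[p_0]=p,\qquad \mathbb E[p_{t+h}\mid\mathcal F_t]=p_tP_h\quad(t,h\ge0).\tag{1}$$
The second condition says that $p_tP_{-t}$ is a martingale. Given a discount rate $r>0$, the value is
$$v(p)=\sup\ \mathbb E\int_0^\infty re^{-rt}u(p_t)\,dt .$$

**Discrete-Time Game.** When periods have length $\Delta$, a strategy is a sequence of posteriors with $\mathbb E[q_1]=p$ and $\mathbb E[q_{n+1}\mid\mathcal F_n]=q_nP_\Delta$. Its payoff is $\mathbb E\sum_{n\geq 1}(1-\delta)\delta^{n-1}u(q_n)$, where $\delta=e^{-r\Delta}$. The value is $v_\Delta(p)$.

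**Our Contribution.** A *phase* that starts at a belief $q$ consists of a deterministic path $y_q$ and a random duration $T\in(0,\infty]$. The path starts at $q$, is right-continuous, and has locally bounded variation. At age $t<T$ no message has been sent and the belief is $y_q(t)$. At age $T$ a message is sent, the belief jumps, and a new phase starts. The absence of a message may itself be informative.

**Theorem 1.** *Under Assumptions 1 and 2 there is a strategy $\sigma^*$, optimal for every prior, that splits the prior into at most $\min(k,|A|)$ beliefs and then proceeds in phases. It has the following properties.*

- *(a) The belief is a time-homogeneous Markov process, and finitely many phases start in any bounded time interval. In particular, the belief has locally bounded variation and no diffusion part.*
- *(b) The action is constant during a phase and changes at its end. The message only names the new action: the new belief is determined by $q$, $T$, and that action.*
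- *(c) Suppose that $\mathbb P(T>s')>0$ and that on $[s,s']$ the path $y_q$ stays in a compact subset of the interior of $C_{a(q)}$. Then within $[s,s']$ the phase can end only at one of at most $k$ deterministic ages. Between these ages the belief slides: $\dot y_q=y_qR$.*
- *(d) For almost every $t$ under the law of $T$, the beliefs to which a message can lead at age $t$, together with $y_q(t)$ if $\mathbb P(T>t)>0$, are linearly independent. Thus each split has at most $\min(k,|A|)$ outcomes.*

The second theorem is quantitative and applies to all optimal strategies.

**Theorem 2.** *Under Assumptions 1 and 2 there is a constant $K$ such that the following hold for every prior and every optimal strategy.*

*(a) The process $u(p_t)+Kt$ is a càdlàg submartingale.*

*(b) The action $a(p_t)$ is a right-continuous step function. The number $N_t$ of its changes up to time $t$ satisfies*
$$\mathbb E[N_t]\le \frac{2\big(1+(K+\lambda)t\big)}{\gamma^2}.\tag{2}$$

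*(c) Let $\tau_n$ be the time of the $n$-th change, let $n_0=\lceil 8/\gamma^2\rceil$, and let $\beta=\frac12(1+e^{-r/(K+\lambda)})$. Then $\mathbb E[e^{-r\tau_n}]\le\beta^{\lfloor n/n_0\rfloor}$. Hence a sender who follows $\sigma^*$ for $n$ phases and then stays silent loses at most $\beta^{\lfloor n/n_0\rfloor}$.*

*Moreover, there are $K'$ and $\Delta_0>0$ such that for every $\Delta<\Delta_0$, every optimal strategy of the discrete-time game satisfies (2) with $K'$ in place of $K$.*

Under (T) one can take
$$K=\lambda+\kappa+\frac{\lambda(2\lambda+\kappa)}{\max(r,\rho)}.\tag{3}$$
Here $\rho=\min_{i\ne j}R_{ij}$, and $\kappa\ge0$ is the least number with $(R^2)_{ij}\le\kappa R_{ij}$ for all $i\neq j$. This $K$ does not depend on the payoffs. When all rates are positive, it is bounded uniformly in the discount rate.

**Comparison with Existing Literature.** With two states the regions correspond to intervals. Parts (c) and (d) of Theorem 1 then say that splits are binary and that repeated splitting takes place only at endpoints. This is the form of the strategies found by Ely (2017) and AHNS. Those papers also determine where the splits occur, which Theorem 1 does not. On the other hand, Theorem 1 needs neither two states nor a concave envelope. In discrete time, the revelation principle bounds the number of messages available in one period. Theorem 2 adds that the expected number of times the recommendation changes in a given span of time stays bounded as periods shrink.

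### 2.1 Sketch of the Proof

Holding the belief at $q$ for an exponential time with mean $h$ moves it to $q(I+hR)$. Silence for time $h$ moves it to $qP_h$, and by concavity no strategy has a higher expected continuation value at time $h$ than silence. The two beliefs differ by $O(h^2)$. Assumption 2 ensures that this difference costs the sender only $O(h^2)$, even on the boundary of the simplex. This gives the submartingale property.

Each change of action moves the pair $(p_t,u(p_t))$ by at least $\gamma$. A bound on the quadratic variation of this pair therefore gives Theorem 2.

Since the first change of action takes positive time, the sender's problem reduces to the deterministic problem of designing a single phase. Among the optimal phases we select a longest one, and we break the remaining ties by linear criteria. Maximal length gives Theorem 1(b), extremality gives (c) and (d), and consistency of the selection gives the Markov property. Theorem 2 guarantees that the selected phases do not accumulate.

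## 3 Analysis

### 3.1 The Option to Wait

We begin with standard facts.

**Lemma 1.** *The function $v$ is concave and continuous. Optimal strategies exist, and their laws can be chosen as a Borel function of the prior. If $(p_t)$ is optimal and $\tau$ is a stopping time, then on $\{\tau<\infty\}$,*
$$v(p_\tau)=\mathbb E\Big[\int_0^\infty re^{-rt}u(p_{\tau+t})\,dt\ \Big|\ \mathcal F_\tau\Big].\tag{4}$$

We extend $v$ and $v_\Delta$ to $\mathbb R^k_+$ by positive homogeneity. The extensions are superadditive and nonnegative, and hence nondecreasing.

**Lemma 2.** *For every belief $q$ and every $\varepsilon\in(0,1/\lambda]$,*
$$v\big(q(I+\varepsilon R)\big)\le v(q)+\varepsilon r\big(v(q)-u(q)\big).\tag{5}$$

*Proof.* The vector $q'=q(I+\varepsilon R)$ is a belief. Let the belief stay at $q$, jump to $q'$ at rate $1/\varepsilon$, and continue optimally from there. The expected drift before the jump is $(q'-q)/\varepsilon=qR$, so (1) holds. The payoff is $(\varepsilon r\,u(q)+v(q'))/(1+\varepsilon r)$, and it cannot exceed $v(q)$. ∎

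We want to replace $q(I+hR)$ by $qP_h$ in (5). The difficulty is that a concave function can have infinite slope at the boundary of the simplex. In monotone problems this does not happen.

**Lemma 3.** *Under (M) there is $\Lambda<\infty$ such that*
$$w(x+x')\le w(x)+\Lambda|x'|\qquad(x,x'\in\mathbb R^k_+),$$
*both for $w=v$ and for $w=v_\Delta$ with any $\Delta>0$.*

Under (T) we instead compare the two matrices entry by entry. In both cases we obtain the following estimate.

**Lemma 4.** *Under Assumption 2 there is $L\geq 0$ with the following property. For each $L'>L$ there is $h_0>0$ such that for all $q\in\mathcal B$ and $h\in[0,h_0]$,*
$$v(qP_h)\le v(q)+hr\big(v(q)-u(q)\big)+\tfrac12L'h^2.\tag{6}$$
*One can take $L=4\Lambda\lambda^2$ under (M), and $L=r\kappa+r\lambda(2\lambda+\kappa)/\max(r,\rho)$ under (T).*

**Lemma 5.** *Let $K=\lambda+L/r$. Under every optimal strategy, $u(p_t)+Kt$ is a submartingale whose paths are almost surely càdlàg.*

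**Lemma 6.** *There are $K'\geq 0$ and $\Delta_0>0$ such that for $\Delta<\Delta_0$, every optimal strategy of the discrete-time game satisfies $\mathbb E[u(q_{n+1})\mid\mathcal F_n]\ge u(q_n)-K'\Delta$.*

### 3.2 Counting the Changes of Action

*Proof of Theorem 2.* Part (a) is Lemma 5. Put $U_t=u(p_t)$. The càdlàg process $(p_t,U_t)$ takes values in the union of the sets $G_a$, and $a(p_t)$ is the index of the set it is in. Since these sets are $\gamma$ apart, $a(p_t)$ is a right-continuous step function.

We have $0\le U_t\le1$, and $p_tP_h\ge(1-\lambda h)p_t$ in every coordinate. Expanding the squares, and using (a) and (1), gives
$$\mathbb E[(U_{t+h}-U_t)^2\mid\mathcal F_t]\le\mathbb E[U_{t+h}^2-U_t^2\mid\mathcal F_t]+2Kh,$$
$$\mathbb E[\|p_{t+h}-p_t\|^2\mid\mathcal F_t]\le\mathbb E[\|p_{t+h}\|^2-\|p_t\|^2\mid\mathcal F_t]+2\lambda h.$$
By optional sampling, the same inequalities hold after a shift by a stopping time $\tau$. Sum them over a partition of $[\tau,\tau+t]$. The right-hand sides telescope. Each step across which the action differs contributes at least $\gamma^2$ to the sum of squared increments. As the mesh goes to zero, Fatou's lemma yields
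$$\gamma^2\,\mathbb E[N_{\tau+t}-N_\tau\mid\mathcal F_\tau]\le2+2(K+\lambda)t\quad\text{on }\{\tau<\infty\}.\tag{7}$$
This proves (b).

Take $t=1/(K+\lambda)$ in (7). By Markov's inequality, the conditional probability of $n_0$ or more changes in $(\tau,\tau+t]$ is at most $1/2$. Hence $\mathbb E[e^{-r\tau_{n+n_0}}]\le\beta\,\mathbb E[e^{-r\tau_n}]$, where $\tau_0=0$. Two strategies that agree until $\tau_n$ have payoffs within $\mathbb E[e^{-r\tau_n}]$ of each other. This proves (c), whose last sentence refers to the strategy constructed below.

The claim for discrete time follows from the same summation, with $h=\Delta$ and Lemma 6. ∎

### 3.3 Designing a Single Phase

An *$a$-plan* from $x\in\mathbb R^k_+$ is an $\mathbb R^k_+$-valued measure $\mu$ on $[0,\infty)$ whose *path*
$$x(t)=xP_t-\int_{[0,t]}\mu(ds)P_{t-s}\tag{8}$$
lies in $C_a$ for all $t\ge0$. Equivalently, $dx=xR\,dt-d\mu$ with $x(0-)=x$.

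The coordinate $x_i(t)$ is the probability that the state is $i$ and the phase is still running. The measure $|\mu|=\sum_i\mu_i$ is the law of the duration, with any missing mass placed at $\infty$. The density $\xi(t)=d\mu/d|\mu|\in\mathcal B$ is the belief given that the phase ends at $t$. The value of the plan is
$$J_a(\mu)=\int_0^\infty re^{-rt}x(t)\cdot\ell_a\,dt+V(\mu),\qquad V(\mu)=\int e^{-rt}v(\xi(t))\,|\mu|(dt).$$
The functional $V$ is homogeneous and superadditive, because $v$ is. The plan that places all of $x$ at time $0$ has value $v(x)$.

A *menu* from $x$ is a decomposition $x=\sum_ax_a$ in $\mathbb R^k_+$, together with an $a$-plan $\mu_a$ from $x_a$ for each $a$. Its value is $J=\sum_aJ_a(\mu_a)$. It is *proper* if no $\mu_a$ has an atom at $0$. We regard an $a$-plan as a menu whose other components vanish.

**Lemma 7.** *Every menu from $x$ has value at most $v(x)$, and some proper menu has value $v(x)$.*

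Let $I_0=\sum_a\int_0^\infty e^{-t}|x_a(t)|\,dt$, which measures the length of the phase. Let $I_1,I_2,\dots$ enumerate the functionals $\int_0^\infty e^{-jt}x_{a,i}(t)\,dt$, over all actions $a$, states $i$, and integers $j\ge1$. We rank menus lexicographically by $(J,I_0,I_1,\dots)$.

**Lemma 8.** *From each $x$ there is a unique best menu and, for each $a$, a unique best $a$-plan. They have value $v(x)$, and they are homogeneous and Borel in $x$. Let $E_a$ be the set of beliefs whose best $a$-plan has no atom at $0$. Then:*

- *(i) The best menu is proper. Its nonzero vectors $x_a$ are linearly independent and satisfy $x_a/|x_a|\in E_a$.*
- *(ii) If $\mu$ is the best $a$-plan from $x$ and $s\geq 0$, then its restriction to $(s,\infty)$, shifted back by $s$, is the best $a$-plan from $x(s)$.*
- *(iii) If $q\in E_a$, then $a(q)=a$.*

By (iii) the sets $E_a$ are disjoint. Let $E$ be their union. We define a split $\xi=\sum_b\pi_b(\xi)$ of each belief $\xi$ as follows. If $\xi\in E_a$, then $\pi_a(\xi)=\xi$ and the other parts vanish. If $\xi\notin E$, the parts are the vectors $x_b$ of the best menu from $\xi$. In both cases the nonzero parts are linearly independent, each normalizes to a point of the corresponding $E_b$, and
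$$\sum_bv(\pi_b(\xi))=v(\xi).\tag{9}$$
Indeed, for the best menu, $v(\xi)=\sum_bJ_b(\mu_b)\le\sum_bv(x_b)\le v(\xi)$.

**Lemma 9.** *Let $\mu$ be the best $a$-plan from $q\in E_a$.*

- *(i) For $|\mu|$-almost every $t$, $\pi_a(\xi(t))=0$.*
- *(ii) If on $[s,s']$ the path stays in a compact subset of the interior of $C_a$, then the restriction of $\mu$ to $[s,s']$ is carried by at most $k$ points.*
- *(iii) For $|\mu|$-almost every $t$ with $x(t)\ne0$, the vector $x(t)$ is not in the span of the vectors $\pi_b(\xi(t))$.*

### 3.4 The Optimal Strategy

*Proof of Theorem 1.* To split a belief $\xi$ means to draw $b$ with probability $|\pi_b(\xi)|$ and move to $\pi_b(\xi)/|\pi_b(\xi)|\in E_b$. The strategy $\sigma^*$ first splits the prior. At a belief $q\in E_a$ it starts the phase given by the best $a$-plan $\mu$ from $q$. The duration $T$ has law $|\mu|$, and $y_q(t)=x(t)/|x(t)|$. At age $T$ the strategy splits $\xi(T)$ and starts the next phase.

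By Lemma 8(ii) the path $y_q$ stays in $E_a$, so by Lemma 8(iii) the action is $a$ throughout the phase. By Lemma 9(i) the next action differs from $a$. This proves (b). Parts (c) and (d) follow from Lemma 9(ii), Lemma 9(iii), and the linear independence of the parts of a split.

Let $\tau_n$ be the end of the $n$-th phase. Let $\sigma^n$ follow $\sigma^*$ through the split at $\tau_n$, and then use the optimal continuation of Lemma 1. A best plan from $q$ has value $v(q)$, and by (9) a split loses nothing. By induction, every $\sigma^n$ is optimal.

Under $\sigma^{n+1}$ the action changes at each finite time among $\tau_1<\dots<\tau_n$. By Theorem 2(b), the expected number of these times in $[0,t]$ is bounded independently of $n$. Hence $\tau_n\to\infty$ almost surely. Condition (1) and the payoff of $\sigma^n$ now pass to the limit by bounded convergence. Thus $\sigma^*$ is a strategy, and it is optimal.

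Finally, condition on the history up to time $t$. By Lemma 8(ii) and homogeneity, the rest of the current phase is given by the best $a(p_t)$-plan from $p_t$. Later phases follow the same rule as before. The conditional law of the future is therefore the law of $\sigma^*$ started at $p_t$. This proves (a). ∎

## 4 Discussion

**Ties.** Assumption 1 cannot be dropped. In the following example all rates are positive, yet every optimal strategy changes the action infinitely often in finite time. The mechanism resembles that of the Azéma martingale in Cardaliaguet and Rainer (2009).

The state is $(s_1,s_2)\in\{-1,1\}^2$. Each coordinate flips alone at rate $3/4$, and both flip together at rate $1/4$. Describe a belief by
$$(X,Y,Z)=16\,(\mathbb Es_1,\ \mathbb Es_2,\ \mathbb Es_1s_2).$$
Every triple with $|X|+|Y|+|Z|\le16$ is a belief. Under silence the three coordinates decay at rates $2$, $2$, and $3$. The prior is $(0,4,8)$.

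Put $H_\pm=4-Y\pm X$ and $F=1-3Y+2Z$. The receiver has eight actions with expected payoffs $\pm H_+\pm H_-\pm F$, which give the sender distinct constant payoffs below $1$. He has two further actions with expected payoffs $H_++F$ and $H_-+F$, and both give the sender $1$. These two actions are best replies exactly when $F\ge0$ and, respectively, $X=4-Y\ge0$ or $-X=4-Y\ge0$.

The value is $1$. To see this, let $Y_t=4e^{-2t}$ and $Z_t=8e^{-3t}$, so that
$$F_t=(1-2e^{-t})^2(1+4e^{-t})\ge0.$$
Let $X_t=(4-Y_t)\epsilon_t$, where $(\epsilon_t)_{t>0}$ is a symmetric random sign that flips at rate $f'/(2f)$, with $f(t)=e^{2t}-1$. Then $e^{2t}X_t=4f(t)\epsilon_t$ is a martingale, so (1) holds.

Now take any optimal strategy. By right-continuity, $F_t\ge0$ and $|X_t|=4-Y_t$ at all times. Since $\mathbb E[F_{\ln2}]=0$, we have $F_{\ln 2}=0$ almost surely. For $t<\ln2$, the function
$$s\mapsto\mathbb E[F_s\mid\mathcal F_t]=1-3Y_te^{-2(s-t)}+2Z_te^{-3(s-t)}$$
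is nonnegative on $[t,\infty)$ and vanishes at $\ln2$. Its derivative vanishes there too, and the two equations force $Y_t=4e^{-2t}$.

Hence $f(t)\operatorname{sign}X_t$ is a martingale on $(0,\ln2)$. For $2t<\ln 2$, the signs at $t$ and $2t$ therefore differ with conditional probability $\frac12(1-f(t)/f(2t))\ge\frac14$ given $\mathcal F_t$. This probability is deterministic, so these events are independent along $t=2^{-n}$. By the Borel–Cantelli lemma, infinitely many of them occur almost surely.

**General payoff functions.** Under (T), the proofs of Lemmas 1, 2, 4, and 5 use only that $u:\mathcal B\to[0,1]$ is upper semicontinuous. Theorem 2(a), with the constant (3), therefore also holds for the optimal belief processes of the zero-sum Markov games of Cardaliaguet et al. (2016), whenever the chain satisfies (T).

**What remains open.** We do not know whether Assumption 2 can be removed. It enters only through the second-order estimates in Lemmas 4 and 6. We also do not claim that the duration of a phase has a density while the belief is on the boundary of a region.

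## 5 Conclusion

The explicit solutions available for two states have a form that survives in every dimension. The sender lets the belief slide inside a region, uses repeated splitting only on its boundary, and speaks only to change the receiver's action. The expected number of her messages grows at most linearly in time, because she can always postpone a fall in her payoff at a second-order cost. What is left to solve in a given application is the deterministic problem of Section 3.3.

## 6 Appendix

### 6.1 Proof of Lemma 1

We use Theorems 4 and 5 of Meyer and Zheng (1984). A sequence of càdlàg processes with uniformly bounded conditional variation has a subsequence that converges in law, for the topology of convergence in measure on paths. The subsequence can be chosen so that the finite-dimensional distributions converge on a set of times of full measure.

This applies to $e^{-t}p_t$ for any sequence of strategies. The second condition in (1) passes to the limit on the full-measure set of times, and extends to all times by right-continuity. The laws of strategies therefore form a compact metrizable set.

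On this set the prior is continuous, since it equals $\mathbb E[\int_0^\infty e^{-t}p_t\,dt]\,(I-R)$. The payoff is upper semicontinuous, since $u$ is a decreasing limit of continuous functions. So the maximum is attained, $v$ is upper semicontinuous, and a Borel selection of maximizers exists (Bertsekas and Shreve, 1978, Proposition 7.33).

An initial lottery over strategies shows that $v$ is concave. A concave function on a polytope is lower semicontinuous, so $v$ is continuous.

Given $\mathcal F_\tau$, the process $(p_{\tau+t})_{t\geq 0}$ is a strategy with prior $p_\tau$. Hence the right-hand side of (4) is at most $v(p_\tau)$. If it were smaller with positive probability, switching at $\tau$ to the selected optimal continuation would increase the payoff. ∎

### 6.2 Proof of Lemma 3

Scale the vectors $d_a$ so that $1\le|d_{a,i}|\le D$ for all $a\ge1$ and all $i$. Put $d_0=0$. Fix $\Delta$, let $M=P_\Delta$, and consider the discrete-time game truncated after $n$ periods.

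**Step 1: A linear program.** For each sequence $\alpha$ of actions of length $1,\dots,n$, take a variable $x_\alpha\in\mathbb R^k_+$. Put $\hat x_\varnothing=x$ and $\hat x_\alpha=x_\alpha M$. The constraints are
$$\sum_ax_{\alpha a}\le\hat x_\alpha,\qquad x_{\alpha a}\cdot d_a\ge0.$$
The objective is the sum of the terms $(1-\delta)\delta^{j}\,x_{\alpha a}\cdot\ell_a$, where $j<n$ is the length of $\alpha$. Let $W(x)$ be the value.

Slack in the first constraint can be assigned to action $0$ from then on. So some optimal solution satisfies that constraint with equality, and we fix such a solution.

It defines a strategy with posteriors $x_\alpha/|x_\alpha|$. Under this strategy the receiver's action is at least the recommended one, so the sender gets at least $W(x)$. Conversely, any strategy gives a feasible solution with the same payoff: let $x_\alpha$ be the expectation of the current posterior on the event that the action history is $\alpha$. Thus $W$ is the value of the truncated game.

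By duality there are $z_\alpha\in\mathbb R^k_+$ and $\nu_\alpha\ge0$, with $z_\alpha=0$ at length $n$ and $\nu_{\alpha0}=0$, such that
$$z_\alpha\ge(1-\delta)\ell_a+\nu_{\alpha a}d_a+\delta Mz_{\alpha a}.\tag{10}$$
Equality holds in every coordinate in which $x_{\alpha a}$ is positive, and $\nu_{\alpha a}\,x_{\alpha a}\cdot d_a=0$. Moreover,
$$W(x+x')\le W(x)+x'\cdot z_\varnothing.\tag{11}$$
Multiplying (10) by $x_{\alpha a}$ and using backward induction gives $x_{\alpha a}\cdot z_\alpha\le|x_{\alpha a}|$.

**Step 2: Bounding the multipliers along a history.** Call $\alpha$ *live* if $x_\alpha\ne0$. Suppose that $\alpha a$ is live and $\nu_{\alpha a}>0$. The belief $q=x_{\alpha a}/|x_{\alpha a}|$ satisfies $q\cdot d_a=0$. It therefore gives probability at least $1/(2D)$ to the states where $d_a$ is positive. Since $q\cdot z_\alpha\le1$, there is a state $i$ with
$$d_{a,i}\ge1,\qquad z_{\alpha,i}\le2kD.\tag{12}$$
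A receiver who is sure of state $i$ chooses an action of at least $a$. Hence $d_{b,i}\ge0$ for all $b\le a$.

Consider a live sequence $(a_1,\dots,a_l)$. Write $z^j$ and $\nu^j$ for the multipliers of its initial segment of length $j$, and let $\theta=e^{-(r+\lambda)\Delta}$. Since $M_{ii}\ge e^{-\lambda\Delta}$, inequality (10) gives $z^{j-1}_i\ge\nu^jd_{a_j,i}+\theta z^j_i$. Therefore
$$z^{s-1}_i\ge\sum_{j=s}^l\theta^{j-s}\nu^jd_{a_j,i}.\tag{13}$$

Let $S_a$ be the largest value of $\sum_{j\ge s,\ a_j=a}\theta^{j-s}\nu^j$, over all live sequences and all $s$. If $S_a>0$, it is attained at an $s$ with $a_s=a$ and $\nu^s>0$. Using the state from (12) in (13), we obtain
$$S_a\le2kD+D\sum_{b>a}S_b.$$
Downward induction on $a$ gives $\sum_aS_a\le S:=2k(1+D)^m$.

Since $\delta^{j-1}=\theta^{j-1}+(\delta-\theta)\sum_{s=2}^j\delta^{s-2}\theta^{j-s}$, every live sequence satisfies
$$\sum_j\delta^{j-1}\nu^j\le S\,\frac{1-\theta}{1-\delta}\le S\Big(1+\frac\lambda r\Big).\tag{14}$$

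**Step 3: Bounding $z_\varnothing$.** For $\alpha$ of length $s$, let $B_\alpha$ be the largest value of $\sum_{j>s}\delta^{j-s-1}\nu^j$ over live extensions of $\alpha$, and $0$ if there is none. We claim that $z_{\alpha,i}\le1+DB_\alpha$ whenever $\hat x_{\alpha,i}>0$.

This is clear at length $n$. At a smaller length, choose $a$ with $x_{\alpha a,i}>0$. Then (10) is an equality in coordinate $i$, and $\hat x_{\alpha a,i'}>0$ whenever $M_{ii'}>0$. By backward induction,
$$z_{\alpha,i}\le(1-\delta)+D\nu_{\alpha a}+\delta(1+DB_{\alpha a})\le1+DB_\alpha.$$

If $x$ has full support, (14) now bounds every coordinate of $z_\varnothing$ by
$$\Lambda=1+DS(1+\lambda/r).$$
By (11), the inequality of the lemma holds for $W$ at such $x$. It extends to all $x$, because the value of a linear program is continuous in its right-hand side on the set where it is finite. Letting $n\to\infty$ proves it for $v_\Delta$.

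**Step 4: Continuous time.** It remains to check that $v_\Delta\to v$ pointwise. Sample a continuous-time strategy at times $s,s+\Delta,s+2\Delta,\dots$. Its payoff is a weighted average, over $s\in[0,\Delta]$, of the payoffs of the resulting discrete-time strategies. Hence
$$v(p)\le\sup_{s\le\Delta}v_\Delta(pP_s)\le v_\Delta(p)+\Lambda\lambda\Delta.$$

Conversely, letting the belief slide between periods turns a discrete-time strategy into a continuous-time one. The belief stays within $2\lambda\Delta$ of the last posterior. So $\limsup_{\Delta\to0} v_\Delta(p)$ is at most the continuous-time value for any continuous payoff function $\bar u\ge u$. As in AHNS, let $\bar u$ decrease to $u$. By the compactness shown in Section 6.1, these values decrease to $v(p)$. ∎

### 6.3 Proof of Lemma 4

Under (M), the claim follows from (5), Lemma 3, and the bound $|qP_h-q(I+hR)|\le2\lambda^2h^2$.

Assume (T). Fix $c>\kappa/2$ and $\eta>\lambda^2+c\lambda$, and put $\varepsilon=h+ch^2$. We claim that for small $h$,
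$$P_h\le(1+\eta h^2)(I+\varepsilon R)\quad\text{in every entry}.\tag{15}$$

- If $i\ne j$ and $R_{ij}=0$, then by (T) state $j$ cannot be reached from $i$, and both entries vanish.
- If $R_{ij}>0$, then $(P_h)_{ij}\le(h+\frac\kappa2h^2)R_{ij}+O(h^3)\le\varepsilon R_{ij}$.
- On the diagonal, $(R^2)_{ii}\le2\lambda^2$, so $(P_h)_{ii}\le1+\varepsilon R_{ii}+(\lambda^2+c\lambda)h^2+O(h^3)$.

This proves (15). Consequently, there is a belief $q'$ with
$$(1+\eta h^2)\,q(I+\varepsilon R)=qP_h+\eta h^2q'.$$
Let $\omega=\max_{\mathcal B}v-\min_{\mathcal B}v$. Concavity and (5) give
$$v(qP_h)\le v\big(q(I+\varepsilon R)\big)+\eta\omega h^2\le v(q)+hr\big(v(q)-u(q)\big)+(cr+\eta\omega)h^2.$$
Thus (6) holds for every $L'>\kappa r+\lambda(2\lambda+\kappa)\omega$.

It remains to show that $\omega\le r/\max(r,\rho)$. Clearly $\omega\le1$. Now let $q$ minimize $v$ on $\mathcal B$, and take $\varepsilon=1/(2\lambda)$. Every coordinate of $q(I+\varepsilon R)$ is at least $\varepsilon\rho$. This belief is therefore a mixture that puts weight $\varepsilon\rho$ on a maximizer of $v$, and its value is at least $v(q)+\varepsilon\rho\omega$. By (5) its value is at most $v(q)+\varepsilon r$. Hence $\rho\omega\le r$. ∎

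### 6.4 Proof of Lemma 5

Fix a bounded stopping time $\tau$, an event $H\in\mathcal F_\tau$, and $L'>L$. Put
$$\varphi(t)=\mathbb E[1_Hu(p_{\tau+t})],\qquad\psi(t)=\mathbb E[1_Hv(p_{\tau+t})].$$
By (4), $\psi(t)=\int_0^\infty re^{-rs}\varphi(t+s)\,ds$. So $\psi$ is Lipschitz, and $\psi'=r(\psi-\varphi)$ almost everywhere. Define
$$\Psi(t)=\psi(t)-\tfrac12L'\mathbb P(H)t^2,\qquad\chi(t)=r\big(\psi(t)-\varphi(t)\big)-L'\mathbb P(H)t.$$
Then $\Psi'=\chi$ almost everywhere.

**Step 1: $\Psi$ is concave.** By (1) and Jensen's inequality, $\psi(t+h)\le\mathbb E[1_Hv(p_{\tau+t}P_h)]$. Together with (6), this gives
$$\Psi(t+h)\le\Psi(t)+h\chi(t)\qquad(t\ge0,\ 0\le h\le h_0).\tag{16}$$
Every mollification $\tilde\Psi$ of $\Psi$ therefore satisfies $\tilde\Psi(t+h)\le\tilde\Psi(t)+h\tilde\Psi'(t)$, so that $\tilde\Psi''\le0$. Hence $\Psi$ is concave.

**Step 2: $\chi$ equals the right derivative $\Psi'_+$ everywhere.** By (16), $\Psi'_+\le\chi$. Since $u$ is upper semicontinuous and the belief is right-continuous, Fatou's lemma gives $\limsup_{s\downarrow t}\varphi(s)\le\varphi(t)$. Thus $\liminf_{s\downarrow t}\chi(s)\ge\chi(t)$. The function $\Psi'_+$ is right-continuous and equals $\chi$ almost everywhere, so $\Psi'_+(t)\ge\chi(t)$.

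It follows that $\chi$ is nonincreasing and that $\varphi$ is right-continuous.

**Step 3: The submartingale property.** Inequality (5) with $\varepsilon=1/\lambda$ gives $r(v-u)\ge-\lambda$ on $\mathcal B$. So $\psi(t)+\lambda\mathbb P(H)t$ is nondecreasing. Therefore
$$\varphi(t)+(\lambda+L'/r)\,\mathbb P(H)t=\psi(t)+\lambda\mathbb P(H)t-\chi(t)/r$$
is nondecreasing. Let $L'\downarrow L$ and take $\tau$ deterministic. We find that $u(p_t)+Kt$ is a submartingale with right-continuous expectation.

**Step 4: The paths.** By Step 3, $u(p_t)$ has a càdlàg modification $\tilde U$. By Fubini's theorem, $\varphi(t)=\mathbb E[1_H\tilde U_{\tau+t}]$ for almost every $t$. Both sides are right-continuous, so they agree at $t=0$. Since $H\in\mathcal F_\tau$ is arbitrary, $u(p_\tau)=\tilde U_\tau$ almost surely, for every bounded stopping time $\tau$. Both processes are optional. By the optional section theorem they are indistinguishable. ∎

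### 6.5 Proof of Lemma 6

Write $w=v_\Delta$ and $M=P_\Delta$. Since $qM\ge e^{-\lambda\Delta}q$ and $w(q)\ge\delta w(qM)$, every belief $q$ satisfies
$$-\lambda\Delta\le w(qM)-w(q)\le r\Delta.\tag{17}$$
We claim that for some constant $c_0$ and all small $\Delta$,
$$w(q)+w(qM^2)-2w(qM)\le c_0\Delta^2.\tag{18}$$

Under (M), this follows from superadditivity and Lemma 3, because $q+qM^2=2qM+q(I-M)^2$.

Under (T), fix $c>\kappa$. Expanding the entries as in Section 6.3 shows that for a suitable $c'$ and small $\Delta$,
$$(1+c\Delta)I+M^2\le(2+c\Delta+c'\Delta^2)M.$$
Indeed, where $R_{ij}>0$ the right side exceeds the left by $\Delta^2(cR_{ij}-(R^2)_{ij})+O(\Delta^3)$. The other off-diagonal entries vanish, and a large $c'$ takes care of the diagonal. By superadditivity and monotonicity, the left-hand side of (18) is at most $c\Delta(w(qM)-w(q))+c'\Delta^2$. Now (17) gives (18).

Along an optimal strategy, dynamic programming gives
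$$(1-\delta)u(q_n)=w(q_n)-\delta w(q_nM),\qquad\mathbb E[w(q_{n+1})\mid\mathcal F_n]=w(q_nM).$$
By Jensen's inequality, $\mathbb E[w(q_{n+1}M)\mid\mathcal F_n]\le w(q_nM^2)$. Writing $q=q_n$, we obtain
$$\mathbb E[u(q_{n+1})\mid\mathcal F_n]-u(q_n)\ge w(qM)-w(q)-\frac{\delta}{1-\delta}\big(w(q)+w(qM^2)-2w(qM)\big).$$
Since $\delta/(1-\delta)\le1/(r\Delta)$, the lemma holds with $K'=\lambda+c_0/r$. ∎

### 6.6 Proof of Lemma 7

By homogeneity we may assume that $x\in\mathcal B$. Given a menu, draw $a$ with probability $|x_a|$, and draw a time $T$ with law $|\mu_a|/|x_a|$. Let the belief be $x_a(t)/|x_a(t)|$ for $t<T$. At $T$, continue optimally from the prior $\xi_a(T)$.

By (8), for $s<t$,
$$x_a(s)P_{-s}=x_a(t)P_{-t}+\int_{(s,t]}\mu_a(dt')P_{-t'}.$$
This is the martingale condition (1) on the event that $a$ was drawn and $T>s$. On $\{T\le s\}$ the condition holds by construction. So the process is a strategy. Since $u(p)\ge p\cdot\ell_a$ on $C_a$, its payoff is at least $J$. Hence $J\le v(x)$.

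Conversely, take an optimal strategy. By Theorem 2(b), its first change of action occurs at a time $\tau_1>0$. Let $H_a=\{a(p_0)=a\}$, and put
$$x_a=\mathbb E[p_0;H_a],\qquad\mu_a(B)=\mathbb E[p_{\tau_1};H_a,\ \tau_1\in B].$$
Optional sampling at $\tau_1\wedge t$ shows that the path of $\mu_a$ is $\mathbb E[p_t;H_a,\ \tau_1>t]$, which lies in $C_a$. We thus have a proper menu. By (4) and Jensen's inequality, its value is at least $v(x)$. ∎

### 6.7 Proof of Lemma 8

**Existence.** Give measures on $[0,\infty)$ the vague topology. When plans converge, their paths converge outside a countable set of times. By right-continuity the constraint $x(t)\in C_a$ is preserved in the limit. The menus from vectors with $|x|\le1$ therefore form a compact metrizable set, on which each $I_n$ is continuous.

Reshetnyak's theorem states that $\mu\mapsto\int f(t,d\mu/d|\mu|)\,d|\mu|$ is vaguely lower semicontinuous whenever $f$ takes values in $[0,\infty]$, is lower semicontinuous, and is convex and positively homogeneous in its second argument (Ambrosio, Fusco, and Pallara, 2000, Theorem 2.38). Apply it to $f(t,\xi)=e^{-rt}(|\xi|-v(\xi))$, extended by $+\infty$ outside $\mathbb R^k_+$. It follows that $V$, and hence $J$, is upper semicontinuous.

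Maximizing $J,I_0,I_1,\dots$ in turn gives a decreasing sequence of nonempty compact sets. So best menus and best $a$-plans exist. They have value $v(x)$, by Lemma 7 and because the plan that ends at time $0$ has that value.

**Properness.** Suppose that a best menu has $\mu_a(\{0\})=x'\ne0$. Remove $x'$ from $x_a$, remove the atom, and add a proper menu from $x'$ with value $v(x')$. The result is a menu from $x$, because the regions are convex cones. By superadditivity its value is no smaller, and its $I_0$ is strictly larger. This is a contradiction.

**Uniqueness and measurability.** The numbers $I_n$ determine the paths, by uniqueness of Laplace transforms. A path determines an $a$-plan from $x$ through (8). The paths also determine a proper menu, since $x_a=x_a(0)$. This proves uniqueness, and homogeneity follows.

The sets of menus and of $a$-plans are compact-valued correspondences in $x$ with closed graphs. Passing to the maximizers of an upper semicontinuous function preserves Borel measurability of such correspondences (Stroock and Varadhan, 1979, Section 12.1). The single-valued limit is therefore Borel.

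**Proof of (i).** All criteria add across the components of a menu. So each component of the best menu is the best $a$-plan from $x_a$, and properness gives $x_a/|x_a|\in E_a$.

Suppose that $\sum_ac_ax_a=0$. Multiplying component $a$ by $1+\varepsilon c_a$ gives a menu from $x$ for small $\varepsilon$ of either sign. Every criterion is affine in $\varepsilon$, so lexicographic maximality forces each in turn to be constant. By uniqueness, $c_ax_a=0$ for all $a$.

**Proof of (ii).** Let $\mu^s$ be the shifted tail of $\mu$, and let $\mu'$ be the best $a$-plan from $x(s)$. Replacing $\mu^s$ by $\mu'$ gives an $a$-plan from $x$. This raises $J_a$ by at least $e^{-rs}(J_a(\mu')-J_a(\mu^s))$. It changes each $I_n$ by a positive multiple of $I_n(\mu')-I_n(\mu^s)$. If $\mu'\ne\mu^s$, the new plan is therefore better than $\mu$, a contradiction.

**Proof of (iii).** The strategy built in Section 6.6 from the best $a$-plan has payoff at least $J_a=v(q)$. So it is optimal, and $u(p_t)=p_t\cdot\ell_a$ for almost every $t<T$. Since $q\in E_a$, we have $T>0$ and $p_0=q\in C_a$. By Lemma 5, $u(p_t)$ is right-continuous. Hence $u(q)=q\cdot\ell_a$, that is, $a(q)=a$. ∎

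### 6.8 Proof of Lemma 9

**Proof of (i).** We merge every continuation that keeps the action $a$ into the current phase. Let $\mu_t$ be the best $a$-plan from $\pi_a(\xi(t))$, and let $x_t(\cdot)$ be its path. This plan has no atom at $0$. Let $\tilde\mu_t$ be its forward shift by $t$, and put
$$\mu'=\big(\xi-\pi_a(\xi)\big)|\mu|+\int\tilde\mu_t\,|\mu|(dt).$$
The path of $\mu'$ is
$$s\mapsto x(s)+\int_{[0,s]}x_t(s-t)\,|\mu|(dt),$$
which lies in $C_a$. So $\mu'$ is an $a$-plan from $q$.

The functional $V$ is concave, homogeneous, and upper semicontinuous. Jensen's inequality therefore gives
$$J_a(\mu')-J_a(\mu)\ge\int e^{-rt}\Big(v\big(\xi-\pi_a(\xi)\big)+v\big(\pi_a(\xi)\big)-v(\xi)\Big)\,d|\mu|.$$
The integrand is nonnegative by (9) and superadditivity. Moreover, $I_0(\mu')>I_0(\mu)$ unless $\pi_a(\xi)=0$ almost everywhere. Since $\mu$ is best, (i) follows.

**An extremality property.** Let $\mu^b=\pi_b(\xi)|\mu|$. Suppose that $(f_b)$ are bounded Borel functions such that
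$$\mu_\varepsilon=\sum_b(1+\varepsilon f_b)\mu^b\tag{19}$$
is an $a$-plan from $q$ for all small $\varepsilon$ of either sign. We claim that $\mu_\varepsilon=\mu$.

By superadditivity,
$$V(\mu_\varepsilon)\ge\sum_b\int e^{-rt}(1+\varepsilon f_b)\,v(\pi_b(\xi))\,d|\mu|,$$
with equality at $\varepsilon=0$ by (9). So $J_a(\mu_\varepsilon)$ lies above an affine function of $\varepsilon$ that equals $v(q)$ at $0$. Since $J_a\le v(q)$, that function is constant, and $J_a(\mu_\varepsilon)=v(q)$. Each $I_n(\mu_\varepsilon)$ is affine in $\varepsilon$, so each in turn is constant. Uniqueness of the best plan proves the claim.

**Proof of (ii).** Suppose the conclusion fails. Then $[s,s']$ contains $k+1$ disjoint sets of positive $|\mu|$-measure. Some nonzero linear combination $f$ of their indicators solves the $k$ equations
$$\int f(t)\,\mu(dt)P_{-t}=0.$$
Take $f_b=f$ for all $b$ in (19). By (8), the path is unchanged outside $[s,s']$, and it moves by $O(\varepsilon)$ inside. It therefore stays in $C_a$ for small $\varepsilon$. But $\mu_\varepsilon\ne\mu$, which contradicts the extremality property.

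**Proof of (iii).** Fix $n$. Let $B$ be the set of times $t$ at which
$$0\ne x(t)=\sum_bc_b(t)\,\pi_b(\xi(t)),\qquad|c_b(t)|\le n.$$
We take $c_b=0$ where $\pi_b=0$, so that the coefficients are unique and Borel. Put $\Gamma(t)=|\mu|(B\cap[0,t])$.

For small $\varepsilon$ the path $(1+\varepsilon\Gamma(t))\,x(t)$ lies in the cone $C_a$. By the product rule, it is the path of the measure
$$\big(1+\varepsilon\Gamma(t-)\big)\mu(dt)-\varepsilon1_B(t)\,x(t)\,|\mu|(dt).$$
This measure has the form (19), with $f_b(t)=\Gamma(t-)-1_B(t)c_b(t)$. By the extremality property, $\Gamma(t)x(t)=0$ for all $t$. So $\Gamma$ vanishes on $B$, and hence $|\mu|(B)=0$. Since $n$ is arbitrary, (iii) follows. ∎
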